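\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\O{\mathcal O}
\def\B{\mathcal B}
\def\P{\mathbb P}
\def\R{\mathcal R}
\def\m{\mathfrak m}
\def\eps{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}

\title{Antiampleness of the Frobenius cokernel\\ for hypersurfaces in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every characteristic $p>0$, the Frobenius cokernel $\B_X=\coker(\O_X\to F_*\O_X)$ of a general hypersurface of degree $d$ in $\P^n$ is antiample once $n\geq 5d$. In fact $\B_X^\vee(-1)$ is globally generated, and a similar linear bound works for complete intersections. Mallory and Cheng--\"Ozavc{\i} expected that no hypersurface of degree at least three has antiample Frobenius cokernel. In large characteristic we find the sharp constant: the Fermat hypersurface has antiample Frobenius cokernel exactly when $n\geq 2d$, and the largest degree for which $\B_X^\vee(-1)$ is globally generated on the general hypersurface is asymptotic to $n/2$. We also show that antiampleness is not invariant under deformation, even when $p>d$.
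\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be the absolute Frobenius of a smooth projective $k$-variety $X$. The Frobenius cokernel $\B_X=\coker(\O_X\to F_*\O_X)$ is a vector bundle, and on projective space its dual is ample. Looking for a Frobenius counterpart of Mori's theorem, Carvajal-Rojas and Patakfalvi \cite{CRP} asked which varieties share this property. They proved that such varieties are Fano, and observed that quadrics of dimension at least three in odd characteristic are among them.

Subsequent work suggested that the property is very restrictive. Mallory \cite{Mal} showed that $\P^3$ and the quadric are the only threefolds that can have it, and ruled out complete intersections of index one and two. Cheng and \"Ozavc{\i} \cite{CO} established it for generalized Grassmannians of classical type and of type $G_2$, with a few exceptions in small characteristic, and found Fano hypersurfaces of degree $d>p$ for which it fails. All the varieties shown to have the property in these papers are homogeneous. Mallory expected projective spaces and quadrics to be the only examples among complete intersections \cite[Remark~5.3]{Mal}, and the introduction of \cite{CO} records the same expectation.

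We show that the property instead holds for a positive proportion of all Fano degrees, uniformly in the characteristic. Write $\B_X^e=\coker(\O_X\to F^e_*\O_X)$.

\begin{thm}[Corollary~\ref{general} and Theorem~\ref{CIs}]
\label{introgeneral}
Let $p$ be any prime, and let $X\subset\P^n$ be either
\begin{enumerate}
\item a general hypersurface of degree $d$, with $n\geq 5d$, or
\item a general complete intersection of degrees $d_1,\dots,d_c\geq2$, with $n+1\geq\sum(5d_i+1)$.
\end{enumerate}
Then $(\B_X^e)^\vee(-1)$ is globally generated for all $e\geq1$. In particular, $\B_X^\vee$ is ample.
\end{thm}

In large characteristic, the constant $5$ can be replaced by $2$. For Fermat hypersurfaces this gives a complete answer:

\begin{thm}[Corollary~\ref{sharp}]
\label{introfermat}
Let $d\geq2$, $n\geq3$ and $p>2d^2$. The Fermat hypersurface of degree $d$ in $\P^n$ has ample $\B_X^\vee$ if and only if $n\geq2d$. In this range, $(\B^e_X)^\vee(-1)$ is globally generated for all $e$, both on the Fermat hypersurface and on the general one.
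\end{thm}

When $d$ is a power of $p$, we obtain the constant $2+\frac1{p-1}$ (Theorem~\ref{ppower}). For global generation, no constant smaller than $2$ is possible:

\begin{thm}[Theorem~\ref{upper}]
If $X\subset\P^n$ is a smooth hypersurface of degree $d$, with $n\geq 2$, and $\B_X^\vee(-1)$ is globally generated, then
$$
d\leq \frac{n+1}2+\sqrt{\frac{n\log 2n}{2}}.
$$
\end{thm}

Finally, the word ``general'' cannot be removed from Theorem~\ref{introgeneral}, even if one assumes $p>d$ and enlarges the constant:

\begin{thm}[Corollary~\ref{deform}]
Let $p\geq 11$, $d=p-1$ and $5d\leq n\leq (d-1)^2+1$. Then $\B_X^\vee$ is ample for the general hypersurface of degree $d$ in $\P^n$, but not for the Fermat hypersurface.
\end{thm}

The main step is algebraic. A form $f$ acts on $A=k[x_0,\dots,x_n]/(x_0^p,\dots,x_n^p)$ with $f^p=0$. We prove that, for general $f$, its annihilator consists of multiples of $f^{p-1}$ in all degrees up to $(n(p-1)-d)/4$ (Theorem~\ref{main}). Any other element of the annihilator would give a nontrivial solution of $(f(y)-f(x))v=0$ in $A\otimes A$. As $f$ is general, this solution survives when the coefficients of $f(y)$ are perturbed. Expanding along the diagonal, we see that its leading term is killed by a universal operator that no longer involves $f$, and we control that operator by Castelnuovo--Mumford regularity.

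\begin{rem}
The argument draws on several existing ideas. Frobenius pushforwards on quadrics were computed from $A/(f)$ by Langer and Achinger \cite{Lan,Ach}, and the study of diagonal forms through Jordan blocks is due to Han and Monsky \cite{HM}. The filtration along the diagonal is the canonical filtration of \cite{Sun}. Differentiating along the universal hypersurface, and using the positivity of the resulting kernel bundle, goes back to Clemens, Ein and Voisin \cite{Cle,Ein,Voi}. Papadakis and Petrotou \cite{PP} differentiate with respect to generic coefficients to prove Lefschetz properties in characteristic two.
\end{rem}

\begin{rem}
We leave two questions open. We do not know whether Theorem~\ref{introfermat} extends to every smooth hypersurface with $n\geq2d$ when $p$ is large. We also do not determine the exact range in which $\B_X^\vee$ is ample on the general hypersurface, since Theorem~\ref{upper} concerns global generation only.
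\end{rem}

\section{Preliminaries}

Throughout, $S=k[x_0,\dots,x_n]$ has homogeneous maximal ideal $\m$, and
$$
A=S/\m^{[p]},\qquad s=(n+1)(p-1).
$$
Multiplication gives perfect pairings $A_j\times A_{s-j}\to A_s\cong k$.

\subsection{The Frobenius cokernel}

On a smooth variety $X$, the functor $F_*$ is exact and takes vector bundles to vector bundles. For a line bundle $L$, duality for $F$ gives
\begin{equation}
\label{duality}
(F_*L)^\vee\cong F_*(L^{-1}\otimes\omega_X^{1-p});
\end{equation}
see \cite[Section~2.4]{Mal}. We will use the following obstruction.

\begin{thm}[{\cite[Theorem~3.1]{Mal}}]
\label{obstruction}
Suppose that $Z$ is a smooth subvariety of positive dimension in a smooth projective variety $X$, and that $(\det N_{Z/X})^{1-p}$ has a nonzero section. Then $\B_X^\vee$ is not ample.
\end{thm}

\subsection{Jordan blocks}

By a \emph{$t$-module} we mean a finite-dimensional graded vector space over a field of characteristic $p$, with a homogeneous operator $t$ of fixed positive degree such that $t^p=0$. We allow half-integer degrees. On a tensor product, $t$ acts by $t\otimes1+1\otimes t$.

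Every $t$-module is a direct sum of \emph{blocks} $\langle u,tu,\dots,t^{l-1}u\rangle$, where $u$ is homogeneous and $1\leq l\leq p$.

\begin{dfn}
A block is \emph{free} if its length $l$ equals $p$, and \emph{short} otherwise. Its \emph{center} is the average of the degrees of its first vector $u$ and its last vector $t^{l-1}u$.
\end{dfn}

The last vectors of the short blocks form a basis of $\ker t/\im t^{p-1}$, and their first vectors form a basis of $\ker t^{p-1}/\im t$. The next lemma is standard (compare \cite{HM,KMRR}); we include a proof to keep track of the grading.

\begin{lem}
\label{center}
The tensor product of a free block with any $t$-module is a sum of free blocks. In the tensor product of two short blocks with centers $c$ and $c'$, every short block has center $c+c'$.
\end{lem}

\begin{proof}
For the first claim, filter the second factor by one-dimensional modules, and note that extensions of free $k[t]/(t^p)$-modules split.

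For the second, shift degrees so that $c=c'=0$. Let $L_l$ be the block of length $l$ and center $0$, with $L_0=0$. We claim that
$$
L_2\otimes L_l\cong L_{l+1}\oplus L_{l-1}\qquad(1\leq l<p).
$$
Let $u,u'$ generate the two factors. The product is killed by $t^{l+1}$, while $t^l(u\otimes u')=l\,tu\otimes t^{l-1}u'\neq0$. So $u\otimes u'$ generates a copy of $L_{l+1}$, which splits off because $k[t]/(t^{l+1})$ is self-injective. The quotient is generated by $tu\otimes u'$, and its Hilbert series identifies it as $L_{l-1}$.

Hence the class of $t$-modules whose short blocks all have center $0$ is stable under $L_2\otimes-$. It is also stable under direct summands. As $L_l$ is a summand of $L_2^{\otimes(l-1)}$, the class contains $L_l\otimes L_{l'}$.
\end{proof}

\subsection{Truncated symmetric powers and regularity}

For a vector bundle (or vector space) $G$, let $T^\bullet G$ be the quotient of $\Sym^\bullet G$ by the ideal generated by the $p$-th powers of local sections of $G$. We set $T^rG=0$ for $r<0$. For a line bundle $L$ we have $T^r(G\otimes L)=T^rG\otimes L^r$. If $0\to G'\to G\to G''\to0$ is an exact sequence of vector bundles, the powers of the ideal generated by $G'$ filter $T^rG$ with quotients $T^iG'\otimes T^{r-i}G''$.

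A surjection $G\to L$ with kernel $M$ extends to a derivation $\partial\colon T^rG\to T^{r-1}G\otimes L$. Locally, $T^\bullet G=T^\bullet M\otimes\O[\eta]/(\eta^p)$ and $\partial=\partial/\partial\eta$. Thus the sequence
\begin{equation}
\label{resolution}
0\to T^rM\to T^rG\xrightarrow{\partial}T^{r-1}G\otimes L
\xrightarrow{\partial^{p-1}}T^{r-p}G\otimes L^p\xrightarrow{\partial}\cdots
\end{equation}
is exact.

A sheaf $G$ on $\P^n$ is \emph{$r$-regular} if $H^i(G(r-i))=0$ for all $i>0$. In that case $H^i(G(m))=0$ for all $i>0$ and $m\geq r-i$. Extensions of $r$-regular sheaves are $r$-regular, and the tensor product of an $r$-regular and an $r'$-regular vector bundle is $(r+r')$-regular. See \cite[Section~1.8]{Laz}; the proofs of these facts do not depend on the characteristic.

\section{A criterion for ampleness of $\B_X^\vee$}

Let $f_1,\dots,f_c\in S$ be forms of positive degrees $d_1,\dots,d_c$, and put $D=\sum d_i$. The element $(f_1\cdots f_c)^{p-1}\in A$, familiar from Fedder's criterion \cite{Fed}, is killed by every $f_i$. Our condition says that nothing else is, up to that degree.

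\begin{dfn}
The tuple $(f_1,\dots,f_c)$ \emph{satisfies $(*)$} if $\Ann_A(f_1,\dots,f_c)$ is zero in degrees less than $D(p-1)$, and has dimension at most one in degree $D(p-1)$.
\end{dfn}

This bounds the kernels of finitely many linear maps, so it is a Zariski open condition. If one tuple satisfies $(*)$, then so does the general tuple of the same degrees, whether or not the first one defines a smooth variety.

\begin{prop}
\label{criterion}
Let $X\subset\P^n$ be a smooth complete intersection of positive dimension whose equations satisfy $(*)$. Then $X$ is $F$-split, and $(\B_X^e)^\vee(-1)$ is globally generated for all $e\geq1$.
\end{prop}

\begin{proof}
Put $R=S/(f_1,\dots,f_c)$, $\bar R=R/\m^{[p]}R$ and $j_0=(n+1-D)(p-1)$. The space $\bar R_j$ is dual to $\Ann_A(f_1,\dots,f_c)_{s-j}$. Thus $(*)$ says that
$$
\bar R_j=0\quad\text{for }j>j_0,\qquad \dim\bar R_{j_0}\leq1.
$$
The sheaf $F_*\O_X(j)$ is associated with the graded module $N^{(j)}=\bigoplus_iR_{j+ip}$, on which $R$ acts through $p$-th powers. The degree-$i$ part of $N^{(j)}/\m N^{(j)}$ is $\bar R_{j+ip}$. By \eqref{duality},
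$$
(F_*\O_X(-j))^\vee\cong F_*\O_X(j_0+j).
$$

Take $j=0$. The module $N^{(j_0)}$ is generated by elements of negative degree together with a single element $u$ of degree $0$. Let $G\subset(F_*\O_X)^\vee$ be the subsheaf generated by the former. Then $G(-1)$ is globally generated, so $G$ has no nonzero map to $\O_X$. Dualizing $\O_X\to F_*\O_X$, we therefore get surjections
$$
\O_X\xrightarrow{u}(F_*\O_X)^\vee/G\longrightarrow\O_X.
$$
Their composite is an isomorphism, and hence so is each of them. It follows that $G=\B_X^\vee$ and that $X$ is $F$-split.

Now take $j=1$. The module $N^{(j_0+1)}$ is generated in negative degrees, so $F_*\O_X(-1)$ is a subbundle of a direct sum of copies of $\O_X(-1)$. Consequently $F_*$ preserves the class of such subbundles. This class contains $\B_X$, and the splitting gives
$$
\B_X^e\cong\B_X\oplus F_*\B_X\oplus\dots\oplus F_*^{e-1}\B_X.
$$
So it contains $\B_X^e$ as well.
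\end{proof}

\begin{rem}
We treated all $e$ directly because $F_*$ does not preserve antiampleness in general. For a line bundle $L$ of degree $-1$ on a curve of genus $g\geq2$, one has $\deg F_*L=(p-1)(g-1)-1\geq0$. In particular, we do not use \cite[Lemma~1.1]{CO} or \cite[Proposition~6.1]{Mal}, whose proofs invoke that preservation.
\end{rem}

\section{General hypersurfaces}

This section contains the proof of our main algebraic result.

\begin{thm}
\label{main}
Let $n\geq2$, and let $f\in S$ be a general form of degree $d\geq 1$. Then $\Ann_A(f)$ and $f^{p-1}A$ agree in every degree $j$ with
$$
4j+d\leq n(p-1).
$$
\end{thm}

We start with two regularity bounds. Let $V=S_1$, and let $\R=\Omega_{\P^n}(1)$ be the kernel of $V\otimes\O\to\O(1)$. For much finer results on the cohomology of bundles built from $\R$, see \cite{GR,KMRR}.

\begin{lem}
\label{regR}
For $r\geq0$, the bundle $T^r\R$ is $r$-regular.
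\end{lem}

\begin{proof}
Write $S\otimes T^\bullet V=\bigotimes_{i=0}^nk[x_i,\eta_i]/(\eta_i^p)$, so that $\partial=\sum x_i\,\partial/\partial\eta_i$. Give each $x_i$ weight $1$ and each $\eta_i$ weight $-1$. The parts of fixed total polynomial degree are then $t$-modules, graded by weight, with $t=\partial$ of weight $2$.

In a single factor, the polynomials of total degree $\nu$ form one block of length $\min(\nu+1,p)$. If it is short, it runs from $\eta_i^\nu$ to $x_i^\nu$ and has center $0$. By Lemma~\ref{center}, every short block of $S\otimes T^\bullet V$ has center $0$. Its first vector therefore has weight at most $0$, and all its vectors have weight at most $p-2$.

Fix $1\leq i\leq n$, and twist the resolution \eqref{resolution} of $T^r\R$ by $\O(r-i)$. Its terms are sums of line bundles of degree at least $-n$, which have no higher cohomology. So $H^i(T^r\R(r-i))$ is the $i$-th cohomology of the complex
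$$
S_{r-i}\otimes T^rV\xrightarrow{\partial}S_{r-i+1}\otimes T^{r-1}V
\xrightarrow{\partial^{p-1}}S_{r-i+p}\otimes T^{r-p}V\xrightarrow{\partial}\cdots,
$$
whose terms we number from $0$. The $i$-th term has weight $i(p-1)$ if $i$ is even, and $(i-1)(p-1)+1$ if $i$ is odd. For $i\geq2$ this is at least $p-1$, so only free blocks occur and the cohomology vanishes. For $i=1$, the cohomology is spanned by first vectors of short blocks in weight $1$, and there are none.
\end{proof}

Let $U=V^{\otimes d}$, and let $M$ be the kernel of the multiplication map $U\otimes\O\to\O(d)$. The next bound does not depend on $d$, which is what makes our final range linear.

\begin{lem}
\label{regM}
For every $r$, the bundle $T^rM$ is $r$-regular.
\end{lem}

\begin{proof}
Factor the multiplication map as
$$
V^{\otimes d}\otimes\O\to V^{\otimes(d-1)}\otimes\O(1)\to\dots\to\O(d).
$$
This filters $M$ by subbundles whose successive quotients have the form $\R(i)$ with $i\geq0$. Hence $T^rM$ is an iterated extension of bundles
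$$
T^{r_1}\R\otimes\dots\otimes T^{r_h}\R\otimes\O(m),\qquad \sum r_i=r,\quad m\geq0.
$$
Each of these is $r$-regular by Lemma~\ref{regR}.
\end{proof}

Let $w$ run over the words $(i_1,\dots,i_d)$ in $\{0,\dots,n\}$, and put $x_w=x_{i_1}\cdots x_{i_d}$. Introduce one variable $\eps_w$ for each word, and set
$$
W=k[\eps_w]/(\eps_w^p),\qquad \theta=\sum_w x_w\eps_w\in A\otimes W.
$$
We write $W_\rho$ for the part of degree $\rho$ in the $\eps_w$.

\begin{prop}
\label{exact}
Suppose that $n\geq2$ and $j+\rho+d\leq n(p-1)$. Then every element of $A_j\otimes W_\rho$ killed by $\theta$ is a multiple of $\theta^{p-1}$.
\end{prop}

\begin{proof}
Let $\eta_w$ be the basis of $U$ indexed by words. The pairing $\langle\eps^\gamma,\eta^{\gamma'}\rangle=\gamma!\,\delta_{\gamma\gamma'}$ identifies the dual of $W_\rho$ with $T^\rho U$, since all exponents are less than $p$. The transpose of $\theta$ is then $\partial=\sum x_w\,\partial/\partial\eta_w$. Put $\kappa_0=\rho+d+p-1$, so that the hypothesis reads $s-j\geq\kappa_0$. By duality, it suffices to show that
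\begin{equation}
\label{dualseq}
A_{\kappa-d}\otimes T^{\rho+1}U\xrightarrow{\partial}A_\kappa\otimes T^\rho U
\xrightarrow{\partial^{p-1}}A_{\kappa+(p-1)d}\otimes T^{\rho+1-p}U
\end{equation}
is exact for all $\kappa\geq\kappa_0$.

Consider the complex $C$ of graded free $S$-modules with terms
$$
C^{2h-1}=S(hpd-d)\otimes T^{\rho+1-hp}U,\qquad
C^{2h}=S(hpd)\otimes T^{\rho-hp}U\qquad(h\geq0),
$$
and differentials $\partial$ and $\partial^{p-1}$ in turn. The cohomology of \eqref{dualseq} is $H^0(C\otimes_SA)_\kappa$. We claim that
\begin{equation}
\label{claim}
H^i(C)_\kappa=0\qquad\text{whenever }i\geq0\text{ and }\kappa\geq\kappa_0-ip.
\end{equation}

Let $i$ be $2h$ or $2h+1$, and put $r=\rho+1-hp$ and $m=\kappa+hpd-d$. Let $\mathcal C$ be the complex of sheaves on $\P^n$ associated with $C(\kappa)$. By \eqref{resolution}, there is an exact sequence
$$
0\to T^rM(m)\to\mathcal C^{2h-1}\to\mathcal C^{2h}\to\mathcal C^{2h+1}\to\cdots.
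$$
Let $Q$ be the image of $\mathcal C^{2h-1}$ in $\mathcal C^{2h}$. Taking cohomology, and using $H^1(\mathcal C^{2h-1})=0$, we obtain injections
$$
H^{2h}(C)_\kappa\hookrightarrow H^1(T^rM(m)),\qquad
H^{2h+1}(C)_\kappa\hookrightarrow H^1(Q)\hookrightarrow H^2(T^rM(m)).
$$
The inequality $\kappa\geq\kappa_0-ip$ gives
$$
m-r\geq hp(d-1)+(2h+1-i)p-2.
$$
This is at least $-1$ if $i=2h$, and at least $-2$ if $i=2h+1$. Lemma~\ref{regM} now proves \eqref{claim}.

Finally, suppose that a complex $C'$ satisfies \eqref{claim}, and that $x$ is a linear form acting injectively on its terms. The exact sequence
$$
H^i(C')_\kappa\to H^i(C'/x^pC')_\kappa\to H^{i+1}(C')_{\kappa-p}
$$
shows that $C'/x^pC'$ also satisfies \eqref{claim}. Applying this to $x_0,\dots,x_n$ in succession, we find that $C\otimes_SA$ satisfies \eqref{claim}. The case $i=0$ is the exactness of \eqref{dualseq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
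Exactness of a complex of linear maps is an open condition. We may therefore work over the purely transcendental extension $K=k(c_w)$, with $f=\sum c_wx_w$. Regard $A_K=A\otimes_kK$ as a $t$-module with $t=f$. If the theorem fails, then $A_K$ has a direct summand that is a short block
$$
L=\langle u,fu,\dots,f^{l-1}u\rangle,\qquad l<p,
$$
whose last vector has degree $j$ with $4j+d\leq n(p-1)$.

\smallskip
\emph{Step 1: doubling the variables.}
Write $P=A_K\otimes_KA_K$ with variables $x$ and $y$, and put
$$
\Delta=f(y)-f(x),\qquad
v=u(x)u(y)\sum_{i=0}^{l-1}f(x)^if(y)^{l-1-i}.
$$
The element $v$ is homogeneous of degree $m=\deg u+j\leq 2j$, so
\begin{equation}
\label{mbound}
2m+d\leq n(p-1).
\end{equation}
We claim that $v\notin\Delta^{p-1}P$. Indeed, $L\otimes L$ is a direct summand of $P$ for the action of $\Delta$, with basis $f^au\otimes f^bu$ for $0\leq a,b<l$. On this summand, the image of $\Delta^{p-1}$ involves only basis vectors with $a+b\geq p-1$. But $v$ is the sum of those with $a+b=l-1<p-1$.

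\smallskip
\emph{Step 2: perturbing one factor.}
The ring $K\otimes_kW$ is local with residue field $K$. Hence $c_w\mapsto c_w+\eps_w$ defines a homomorphism of $k$-algebras $K\to K\otimes_kW$. Applied to coefficients, it sends $f$ to $\tilde f=f+\theta$, and $u$ to an element $\tilde u$ with
$$
\tilde f^{\,l}\tilde u=0,\qquad \tilde u\equiv u\pmod{(\eps)}.
$$
This is the only place where we use that $f$ is generic. In $\tilde P=P\otimes_kW$, put
$$
\tilde\Delta=\tilde f(y)-f(x),\qquad
\tilde v=u(x)\tilde u(y)\sum_{i=0}^{l-1}f(x)^i\tilde f(y)^{l-1-i}.
$$
Then
$$
\tilde\Delta\tilde v=u(x)\tilde u(y)\bigl(\tilde f(y)^l-f(x)^l\bigr)=0.
$$
Also $\tilde\Delta^p=0$, since $\tilde\Delta\in(x,y)$. Setting $\eps=0$ recovers $\Delta$ and $v$. The element $\tilde v$ is homogeneous of degree $m$ in $x,y$.

\smallskip
\emph{Step 3: expanding along the diagonal.}
Put $z_i=y_i-x_i$. Since $z_i^p=y_i^p-x_i^p$, we have
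$$
\tilde P=K[x,z,\eps]/(x_i^p,z_i^p,\eps_w^p).
$$
Give the monomial $x^\alpha z^\beta\eps^\gamma$ the weight $(|\beta|+|\gamma|,|\beta|)\in\mathbb Z^2$, and order weights lexicographically. In
$$
\tilde\Delta=\bigl(f(x+z)-f(x)\bigr)+\sum_w(x+z)_w\,\eps_w,
$$
the part of weight $(1,0)$ is $\theta=\sum x_w\eps_w$. All other terms have larger weight.

Let $v'\neq 0$ be any element killed by $\tilde\Delta$ and homogeneous of degree $m$ in $x,z$. Let $(r,i)$ be the smallest weight occurring in $v'$, and suppose that $r\leq m$. The part of $v'$ of this weight has the form
$$
\sum_{|\beta|=i}z^\beta v_\beta,\qquad v_\beta\in (A_K)_{m-i}\otimes W_{r-i},
$$
and each $v_\beta$ is killed by $\theta$. By \eqref{mbound}, we have $(m-i)+(r-i)+d\leq n(p-1)$. Proposition~\ref{exact}, with scalars extended to $K$, gives bihomogeneous elements $g_\beta$ such that $v_\beta=\theta^{p-1}g_\beta$. The element
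$$
v'-\tilde\Delta^{p-1}\sum_\beta z^\beta g_\beta
$$
is again killed by $\tilde\Delta$ and homogeneous of degree $m$, and it involves only weights larger than $(r,i)$.

Only finitely many weights occur in $\tilde P$. Starting from $\tilde v$ and repeating this step, we find $g\in\tilde P$ such that every monomial of $\tilde v-\tilde\Delta^{p-1}g$ has $|\alpha|+|\beta|=m$ and $|\beta|+|\gamma|>m$. Each such monomial has $\gamma\neq0$. Setting $\eps=0$ therefore gives $v\in\Delta^{p-1}P$, contradicting Step~1.
\end{proof}

\begin{cor}
\label{general}
If $n\geq4d+d/(p-1)$, and in particular if $n\geq5d$, then the general form of degree $d$ satisfies $(*)$. Hence $(\B_X^e)^\vee(-1)$ is globally generated for all $e$ on the general hypersurface $X\subset\P^n$ of degree $d$.
\end{cor}

\begin{proof}
Theorem~\ref{main} applies to all $j\leq d(p-1)$. In these degrees, $f^{p-1}A$ is spanned by $f^{p-1}$. Now apply Proposition~\ref{criterion}.
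\end{proof}

\section{Fermat hypersurfaces}

\begin{thm}
\label{fermat}
Let $2\leq d<p$ and $n\geq3$, and let $X\subset\P^n$ be defined by $f=x_0^d+\dots+x_n^d$.
\begin{enumerate}
\item If $(n+1)(p-d+1)>2d(p-1)$, then $f$ satisfies $(*)$.
\item If $n<2d$, then $\B_X^\vee$ is not ample.
\item If $(n-3)(p-d)<(d-2)(p-1)$, then $\B_X^\vee$ is not ample.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), note that $A$, with $t=f$, is the tensor product of $n+1$ copies of $k[x]/(x^p)$, with $t=x^d$. A block of the latter runs from some $x^i$ to some $x^{i'}$, where $i'\geq p-d$ and $i'\equiv i\pmod d$. We cannot have both $i=0$ and $i'=p-d$, because $d\nmid p$. So its center is at least $(p-d+1)/2$. By Lemma~\ref{center}, every short block of $A$ has center at least $(n+1)(p-d+1)/2>d(p-1)$. The degree of its last vector is at least its center. Thus $\Ann_A(f)=f^{p-1}A$ in degrees up to $d(p-1)$.

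For (2), choose $\zeta$ with $\zeta^d=-1$, and put $r=\lfloor(n-1)/2\rfloor\geq1$. The equations $x_{2i}=\zeta x_{2i+1}$ for $0\leq i\leq r$, together with $x_n=0$ if $n$ is even, define a linear space $Z\cong\P^r$ in $X$. By adjunction, $\det N_{Z/X}=\O_Z(n-r-d)$. Since $n-r=\lceil(n+1)/2\rceil\leq d$, Theorem~\ref{obstruction} applies.

For (3), put $u_1=x_0-\zeta x_1$ and $u_2=x_2-\zeta x_3$. The ideal $J=(u_1,u_2,x_4,\dots,x_n)$ defines a line $Z\subset X$. Let $Z'\subset\P^n$ be the subscheme defined by $J^{[p]}$, so that $(F_*\O_X)|_Z=F_*\O_{Z'\cap X}$. If $\B_X^\vee$ were ample, then $\B_X|_Z$ would have no sections, and we would have $h^0(\O_{Z'\cap X})=1$.

As $X$ and $Z$ are smooth, $f$ is locally part of a regular sequence generating the ideal of $Z$ in $\P^n$. So multiplication by $f^{p-1}$ identifies $\O_{Z'\cap X}$ with the kernel of $f$ on $\O_{Z'}(d(p-1))$. Consider
$$
g=(u_1u_2)^{p-1}(x_4\cdots x_n)^{p-d}.
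$$
Since $f\in(u_1,u_2,x_4^d,\dots,x_n^d)$, we have $fg\in J^{[p]}$. By hypothesis, $b=d(p-1)-\deg g$ is positive. Thus $x_1^bg$ and $x_3^bg$ are linearly independent sections of this kernel, and $h^0(\O_{Z'\cap X})\geq2$.
\end{proof}

\begin{cor}
\label{sharp}
Let $d\geq2$, $n\geq3$ and $p>2d^2$. The Fermat hypersurface of degree $d$ in $\P^n$ has ample $\B_X^\vee$ if and only if $n\geq2d$. In this range, the Fermat form and the general form satisfy $(*)$, so $(\B_X^e)^\vee(-1)$ is globally generated for all $e$ on the hypersurfaces they define.
\end{cor}

\begin{proof}
If $n\geq2d$, then
$$
(n+1)(p-d+1)-2d(p-1)\geq p-2d^2+3d+1>0.
$$
Now combine parts (1) and (2) of Theorem~\ref{fermat} with Proposition~\ref{criterion} and the openness of $(*)$.
\end{proof}

For example, Theorem~\ref{fermat}(1) shows that the Fermat cubic fivefold has ample $\B_X^\vee$ for all $p\geq11$. When $p$ is close to $d$, the Fermat hypersurface behaves very differently from the general one:

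\begin{cor}
\label{deform}
Let $p\geq11$, $d=p-1$ and $5d\leq n\leq(d-1)^2+1$. Then $\B_X^\vee$ is ample for the general hypersurface of degree $d$ in $\P^n$, and is not ample for the Fermat hypersurface.
\end{cor}

\begin{proof}
The first claim is Corollary~\ref{general}. For the second, the inequality in Theorem~\ref{fermat}(3) becomes $n-3<d(d-2)$.
\end{proof}

\section{Hypersurfaces of $p$-power degree}

If $d$ is a power of $p$, the Fermat form vanishes in $A$. A divided power of a linear form can take its place.

\begin{thm}
\label{ppower}
Let $d=p^h$ with $h\geq1$, and suppose that $n+1\geq2d+d/(p-1)$. Then the general form of degree $d$ satisfies $(*)$. Hence $(\B_X^e)^\vee(-1)$ is globally generated for all $e$ on the general hypersurface $X\subset\P^n$ of degree $d$.
\end{thm}

\begin{proof}
It suffices to verify $(*)$ for $f=\sum x^\alpha/\alpha!$, where the sum is over all $\alpha$ with $|\alpha|=d$ and every $\alpha_i<p$.

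Let $V(\lambda)$ be the Weyl module of $\mathrm{SL}_2$ of highest weight $\lambda$. It has a basis $v_0,\dots,v_\lambda$, with $v_i$ of weight $2i-\lambda$. The divided powers of the raising operator act by $E^{(m)}v_i=\binom{i+m}{m}v_{i+m}$, where $v_i=0$ for $i>\lambda$. Sending $v_i$ to $x^i/i!$ identifies $V(p-1)$ with $k[x]/(x^p)$. Hence $A\cong V(p-1)^{\otimes(n+1)}$. Under this identification, $A_j$ is the weight space of weight $2j-s$, and $E^{(d)}$ is multiplication by $f$.

A tensor product of Weyl modules has a filtration by Weyl modules \cite[II.4.19 and II.4.21]{Jan}. So $A$ is filtered by modules $V(s-2b)$ with $b\geq0$, and $b=0$ occurs only once because $\dim A_0=1$. Let $j\leq d(p-1)$. Such a factor contributes to $A_j$ only if $b\leq j$, in which case it contributes $v_i$ with $i=j-b$. The hypothesis gives $2j+d\leq s$, so $i+d\leq s-2b$. By Lucas's theorem,
$$
\binom{i+d}{d}\equiv\lfloor i/d\rfloor+1\pmod p.
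$$
Thus $E^{(d)}v_i\neq0$ unless $i=d(p-1)$, which forces $j=d(p-1)$ and $b=0$. The dimension of the kernel of $f$ on $A_j$ is at most the sum of the dimensions of its kernels on the factors, and $(*)$ follows.
\end{proof}

\begin{rem}
For $p=d=2$, this recovers the ampleness of $\B_X^\vee$ for quadrics of dimension at least four in characteristic two, proved in \cite{CO}. The bound is sharp there, since the quadric threefold is an exception \cite{CRP,CO}. For $p=2$, the rank computation above is also a case of Wilson's formula for the ranks of inclusion matrices \cite{Wil}.
\end{rem}

\section{Complete intersections}

\begin{thm}
\label{CIs}
Let $X\subset\P^n$ be a general complete intersection of degrees $d_1,\dots,d_c\geq2$. Suppose that either
\begin{enumerate}
\item $n+1\geq\sum(5d_i+1)$, or
\item $n+1\geq\sum(2d_i+1)$ and $p>2d_i^2$ for all $i$.
\end{enumerate}
Then $(\B_X^e)^\vee(-1)$ is globally generated for all $e\geq1$.
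\end{thm}

\begin{proof}
Partition the variables into $c$ sets, the $i$-th of size at least $5d_i+1$ in case (1), and at least $2d_i+1$ in case (2). Accordingly, $A=A^{(1)}\otimes\dots\otimes A^{(c)}$. By Corollary~\ref{general} or Corollary~\ref{sharp}, there is a form $f_i$ of degree $d_i$ in the $i$-th set of variables that satisfies $(*)$ in $A^{(i)}$. Since
$$
\Ann_A(f_1,\dots,f_c)=\bigotimes_i\Ann_{A^{(i)}}(f_i),
$$
the tuple $(f_1,\dots,f_c)$ satisfies $(*)$. So the general tuple does too, and it defines a smooth complete intersection by Bertini's theorem. Proposition~\ref{criterion} finishes the proof.
\end{proof}

\section{An obstruction to global generation}

We end by showing that the range $d\leq n/2$ of Corollary~\ref{sharp} is asymptotically optimal for global generation, for every hypersurface and in every characteristic.

\begin{thm}
\label{upper}
Let $X\subset\P^n$ be a smooth hypersurface of degree $d$, with $n\geq2$. If $\B_X^\vee(-1)$ is globally generated, then
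$$
d\leq\frac{n+1}2+\sqrt{\frac{n\log2n}{2}}.
$$
\end{thm}

\begin{proof}
By \eqref{duality}, $\B_X^\vee(-1)$ is a subbundle of rank $p^{n-1}-1$ of $F_*\O_X(j)$, where $j=(n-d)(p-1)-1$. So the forms of degree $j$ span a subspace of dimension at least $p^{n-1}-1$ in the fiber $\O_{X,x}/\m_x^{[p]}$ at any point $x\in X$. In particular $j\geq0$, and so $d\leq n$.

Choose coordinates with $x=(1:0:\dots:0)$ and $(0:\dots:0:1)\notin X$. The equation of $X$ is then monic in $x_n$, so the subspace above is spanned by the monomials $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ of degree at most $j$ with $\alpha_n<d$ and $\alpha_1,\dots,\alpha_{n-1}<p$. Let $\pi$ be the probability that a uniformly chosen $\alpha\in\{0,\dots,p-1\}^{n-1}$ has $|\alpha|\leq(n-d)(p-1)$. Counting monomials gives
$$
\tfrac12p^{n-1}\leq p^{n-1}-1\leq d\,\pi\,p^{n-1}.
$$

Put $\lambda=d-(n+1)/2$; we may assume that $\lambda>0$. The $n-1$ random variables $\alpha_i/(p-1)$ are independent and take values in $[0,1]$. The mean of their sum is $(n-1)/2=(n-d)+\lambda$. Hoeffding's inequality \cite{Hoe} therefore gives $\pi\leq\exp(-2\lambda^2/(n-1))$. Thus $2\lambda^2\leq(n-1)\log2d\leq n\log2n$.
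\end{proof}

\end{document}
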